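\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\MCE}{MCE}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Zz}{\mathcal{Z}}

\title[The desourcification of a higher-rank graph]
{The desourcification of a higher-rank graph and its diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05}
\keywords{Higher-rank graph, boundary path, desourcification, diagonal}

\begin{document}

\begin{abstract}
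We give a short proof of Webster's theorem that removing the sources from a
row-finite $k$-graph $\Lambda$ realises $C^*(\Lambda)$ as a full corner of
$C^*(\wt\Lambda)$, compatibly with the diagonals and the path spaces. We
describe the paths of $\wt\Lambda$ as triples $(\lambda,a,b)$ with
$\lambda\in\Lambda$ and $a,b\in\NN^k$. We then use $a$ and $b$ as matrix
indices to embed $C^*(\wt\Lambda)$ in $C^*(\Lambda)\otimes\Kk$, so that
$C^*(\Lambda)$ and its diagonal appear in the $(0,0)$ entry. The homeomorphism
of path spaces follows by Gelfand duality. Local convexity is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger~\cite{CK1980}, read in terms of directed
graphs by Enomoto and Watatani~\cite{EW1980}, were extended to higher rank by
Kumjian and Pask~\cite{KP2000}. Their $k$-graphs were row-finite and had no
sources, and in that setting the defining relations are simple. Raeburn, Sims
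and Yeend admitted sources, first in locally convex $k$-graphs~\cite{RSY2003}
and then in all finitely aligned ones~\cite{RSY2004}, at the price of more
complicated relations. The role of the infinite paths is then played by the
space $\partial\Lambda$ of boundary paths of Farthing, Muhly and
Yeend~\cite{FMY2005}.

In a directed graph one can dispose of a source by attaching an infinite path to
it~\cite{BPRS2000,DT2005}. Farthing~\cite{Farthing2008} found the
higher-rank version of this operation, and Robertson and Sims~\cite{RS2009}
streamlined its notation. Webster~\cite{Webster2011} rebuilt it from
$\partial\Lambda$ to obtain the \emph{desourcification} $\wt\Lambda$. For every
row-finite $\Lambda$ he proved that $C^*(\Lambda)$ is a full corner of
$C^*(\wt\Lambda)$, that this identification respects the diagonal subalgebras,
and that on their spectra it induces a natural homeomorphism between
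$\partial\Lambda$ and a space of infinite paths in $\wt\Lambda$. Clark, Flynn
and an Huef~\cite{CFH2014} used the same construction for the Kumjian-Pask
algebras of locally convex graphs. It is still considered awkward to work with;
see~\cite[Remark~2.3]{BSW2026}.

Webster's proof has three separate parts. He shows by hand that the map of path
spaces is bijective, continuous and open. He maps $C^*(\Lambda)$ into
$C^*(\wt\Lambda)$ using theorems of Farthing, and finds the image by comparing
finite exhaustive sets in the two graphs. He computes the spectrum of the
diagonal by orthogonalising range projections and estimating norms.

Our aim is to prove the whole of his main result
\cite[Theorem~7.1]{Webster2011}, together with the results on which its
statement depends, by a shorter route. We reverse the order of the argument and
the direction of the homomorphism. Once the diagonal is known to be
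$C_0(\partial\Lambda)$, one formula defines a homomorphism \emph{from}
$C^*(\wt\Lambda)$ to $C^*(\Lambda)\otimes\Kk$. Since $\wt\Lambda$ has no
sources, only the Kumjian-Pask relations need checking, and they amount to a
partition of a set of boundary paths. There is no need to compare exhaustive
sets or common extensions in the two graphs, or to study the map of path spaces
directly.

In Section~\ref{sec:prelim} we fix notation and state the three standard facts
about $k$-graph algebras that we quote. No result of \cite{Webster2011},
\cite{Farthing2008} or \cite{FMY2005} is used in the proofs.

In Section~\ref{sec:spectrum} we find the spectrum of the diagonal by a
compactness argument. The properties of boundary paths that we need come out as
a corollary.

In Section~\ref{sec:sources} we put coordinates on $\wt\Lambda$. One lemma about
cutting a path gives the coordinates, the factorisation property and the
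partition mentioned above.

In Section~\ref{sec:alg} we construct the embedding and read off the corner and
its diagonal. Section~\ref{sec:main} contains the statement and proof of the
main theorem.

\subsection*{Attribution}
The main theorem is Webster's, and only the proof is offered as new. In
Section~\ref{sec:spectrum}, the passage from a character to a path and the use
of a non-exhaustive set follow \cite[Proposition~7.5]{Webster2011}; the result
also belongs to the circle of ideas in \cite{FMY2005,Exel2008}. Our coordinates
make explicit Farthing's view of a new vertex as an old vertex together with a
distance from $\Lambda$. For directed graphs, enlarging a Cuntz-Krieger family
by adding copies of subspaces is the method of \cite[Lemma~1.2]{BPRS2000} and
\cite{DT2005}, and Section~\ref{sec:alg} is a higher-rank form of that idea.
Related constructions exist for $C^*$-correspondences~\cite{MT2004} and for
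dynamical systems over $\NN^k$~\cite{DFK2017}. Projections like those of
Section~\ref{sec:alg} occur in \cite[Section~8]{RS2005}.

\section{Preliminaries}\label{sec:prelim}

We order $(\NN\cup\{\infty\})^k$ coordinatewise, write $\wedge$ and $\vee$ for
minimum and maximum, and let these bind more tightly than $+$ and $-$. The
generators of $\NN^k$ are $e_1,\dots,e_k$. We write $a\perp b$ when
$a\wedge b=0$, that is, when $a$ and $b$ have disjoint supports.

\begin{defn}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\to\NN^k$ such that, whenever $n\leq d(\lambda)$, there is exactly one
factorisation $\lambda=\mu\nu$ with $d(\mu)=n$. We put $\Lambda^n=d^{-1}(n)$,
identify the objects with $\Lambda^0$, and write $vF$ for the members of a set
$F$ of paths whose range is $v$. The $k$-graph is \emph{row-finite} if every
$v\Lambda^n$ is finite, and has \emph{no sources} if every $v\Lambda^n$ is
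nonempty.
\end{defn}

For $m\in(\NN\cup\{\infty\})^k$, let $\Omega_{k,m}$ be the $k$-graph of pairs
$(n,n')\in\NN^k\times\NN^k$ with $n\leq n'\leq m$, where
$(n,n')(n',n'')=(n,n'')$ and $d(n,n')=n'-n$. A \emph{path} of degree $d(x)=m$
is a degree-preserving functor $x:\Omega_{k,m}\to\Lambda$, and its range is
$r(x)=x(0,0)$. The set $W_\Lambda$ of all paths contains $\Lambda$ as the paths
of finite degree. It also contains the set $\Lambda^\infty$ of paths of degree
$(\infty,\dots,\infty)$.

If $\lambda\in\Lambda$ and $y\in s(\lambda)W_\Lambda$, we can form the path
$\lambda y$ of degree $d(\lambda)+d(y)$. If $n\in\NN^k$ and $n\leq d(x)$, then
$x=\lambda y$ for a unique pair with $d(\lambda)=n$, namely $\lambda=x(0,n)$ and
the shifted path $y=\sigma^nx$. When $x=\lambda y$ we say that $x$
\emph{extends} $\lambda$, or that $\lambda$ is an \emph{initial segment} of $x$.
A path is determined by its initial segments. Let $\Zz(\lambda)$ be the set of
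paths extending $\lambda$. As in \cite[Section~3]{Webster2011}, $W_\Lambda$
carries the coarsest topology in which all the indicator functions
$1_{\Zz(\lambda)}$ are continuous.

Let $\MCE(\mu,\nu)$ be the set of paths of degree $d(\mu)\vee d(\nu)$ extending
both $\mu$ and $\nu$. Any common extension of $\mu$ and $\nu$ extends one of
these. We call $\Lambda$ \emph{finitely aligned} if all the sets
$\MCE(\mu,\nu)$ are finite, as they are when $\Lambda$ is row-finite.

\begin{defn}
A set $E\subset v\Lambda$ is \emph{exhaustive} if each member of $v\Lambda$ has
a common extension with some member of $E$. A path $x$ is a \emph{boundary path}
if, whenever $x=\alpha y$ and $E\subset s(\alpha)\Lambda$ is finite and
exhaustive, $y$ extends a member of $E$. The boundary paths form the subspace
$\partial\Lambda$ of $W_\Lambda$.
\end{defn}

\begin{defn}
For finitely aligned $\Lambda$, the algebra $C^*(\Lambda)$ is universal for
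partial isometries $\{s_\lambda:\lambda\in\Lambda\}$ such that
\begin{itemize}
\item[(CK1)] the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(CK2)] $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$;
\item[(CK3)] $s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}
s_\alpha s_\beta^*$;
\item[(CK4)] $\prod_{\lambda\in E}(s_v-s_\lambda s_\lambda^*)=0$ for each finite
exhaustive $E\subset v\Lambda$.
\end{itemize}
We write $P_\lambda=s_\lambda s_\lambda^*$. The \emph{diagonal} $D_\Lambda$ is
the $C^*$-subalgebra generated by the $P_\lambda$.
\end{defn}

The relations give $s_\lambda^*s_\lambda=s_{s(\lambda)}$ and
$C^*(\Lambda)=\clsp\{s_\mu s_\nu^*:s(\mu)=s(\nu)\}$. They also give
\begin{equation}\label{eq:product}
P_\mu P_\nu=\sum_{\lambda\in\MCE(\mu,\nu)}P_\lambda ,
\end{equation}
so $D_\Lambda$ is commutative and equals $\clsp\{P_\lambda\}$. We write
$\Delta(A)$ for the spectrum of a commutative $C^*$-algebra $A$. The gauge action
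$\gamma$ of $\TT^k$ on $C^*(\Lambda)$ is given by
$\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$, and it fixes $D_\Lambda$
pointwise.

We quote the following facts.
\begin{itemize}
\item[(A)] If $\Lambda$ is finitely aligned, then every $s_v$, and hence every
$P_\lambda$, is nonzero \cite[Proposition~2.12]{RSY2004}.
\item[(B)] If $\Gamma$ is row-finite with no sources, then partial isometries
$\{T_\omega:\omega\in\Gamma\}$ satisfy (CK1)--(CK4) if and only if they satisfy
(CK1), (CK2) and the Kumjian-Pask relations
\begin{equation}\label{eq:KP}
T_\omega^*T_\omega=T_{s(\omega)},\qquad
T_u=\sum_{\omega\in u\Gamma^n}T_\omega T_\omega^*
\quad(u\in\Gamma^0,\ n\in\NN^k)
\end{equation}
\cite[Appendix~B]{RSY2004}.
\item[(C)] For such a family in a $C^*$-algebra $B$, suppose that $T_u\neq0$ for
all $u\in\Gamma^0$, and that some strongly continuous action $\gamma'$ of
$\TT^k$ on $B$ satisfies $\gamma'_z(T_\omega)=z^{d(\omega)}T_\omega$. Then the
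induced homomorphism $C^*(\Gamma)\to B$ is injective
\cite[Theorem~3.4]{KP2000}.
\end{itemize}

\section{The Spectrum of the Diagonal}\label{sec:spectrum}

\begin{theorem}\label{thm:spectrum}
Let $\Lambda$ be a finitely aligned $k$-graph. There is a homeomorphism
$h_\Lambda:\partial\Lambda\to\Delta(D_\Lambda)$ such that
$h_\Lambda(x)(P_\lambda)=1_{\Zz(\lambda)}(x)$ for all $x\in\partial\Lambda$ and
$\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
We construct the inverse. For $\phi\in\Delta(D_\Lambda)$, the set
$F=\{\lambda:\phi(P_\lambda)=1\}$ is nonempty. By \eqref{eq:product}, it
contains the initial segments of its members, and any two members have a common
extension in $F$. So $F$ has at most one member $\lambda_n$ of each degree $n$,
and the degrees which occur form a set $\{n\in\NN^k:n\leq m\}$ with
$m\in(\NN\cup\{\infty\})^k$. The formula $x_\phi(n,n')=\lambda_{n'}(n,n')$
defines a path whose set of initial segments is $F$. Thus
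\[
\phi(P_\lambda)=1_{\Zz(\lambda)}(x_\phi)\qquad(\lambda\in\Lambda).
\]
The $P_\lambda$ span a dense subspace and characters have norm one, so these
values determine both $\phi$ and the topology of $\Delta(D_\Lambda)$. Hence
$\phi\mapsto x_\phi$ is a homeomorphism onto a subspace of $W_\Lambda$. We must
show that this subspace is $\partial\Lambda$.

Suppose that $x_\phi=\alpha y$ and that $E\subset s(\alpha)\Lambda$ is finite
and exhaustive. Conjugating (CK4) by $s_\alpha$ gives
$\prod_{\beta\in E}(P_\alpha-P_{\alpha\beta})=0$. So $\phi(P_{\alpha\beta})=1$
for some $\beta\in E$, and $y$ extends $\beta$. Therefore
$x_\phi\in\partial\Lambda$.

Conversely, let $x\in\partial\Lambda$. The set $C=\{\phi:\phi(P_{r(x)})=1\}$ is
compact, and each condition $\phi(P_\mu)=1_{\Zz(\mu)}(x)$ is closed. So it
suffices to satisfy these conditions in $C$ for all $\mu$ in a given finite set
$G$. Write $G=G_1\sqcup G_0$, where $G_1$ consists of the members that $x$
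extends. Factorise $x=\alpha y$ so that $\alpha$ extends every member of $G_1$,
and put
\[
E=\{\beta\in s(\alpha)\Lambda:
\alpha\beta\in\MCE(\alpha,\mu)\text{ for some }\mu\in G_0\}.
\]
This set is finite and $y$ extends none of its members, so it is not exhaustive.
Choose $\nu\in s(\alpha)\Lambda$ having no common extension with any member of
$E$. By (A) there is a character $\phi$ with $\phi(P_{\alpha\nu})=1$. Then
$x_\phi$ extends $\alpha$, so $\phi\in C$ and $x_\phi$ extends every member of
$G_1$. If it extended a member of $G_0$, it would extend both $\alpha\nu$ and
$\alpha\beta$ for some $\beta\in E$, contrary to the choice of $\nu$. So $\phi$
is as required.
\end{proof}

From now on we identify $D_\Lambda$ with $C_0(\partial\Lambda)$, so that
$P_\lambda$ is the indicator function of the nonempty compact open set
$\Zz(\lambda)\cap\partial\Lambda$. In particular $v\partial\Lambda\neq\emptyset$
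for every vertex $v$.

\begin{cor}\label{cor:shift}
Let $\Lambda$ be finitely aligned and let $\lambda\in\Lambda$. A path
$y\in s(\lambda)W_\Lambda$ is a boundary path if and only if $\lambda y$ is. For
compact open $U\subset s(\lambda)\partial\Lambda$ we have
$s_\lambda1_Us_\lambda^*=1_{\lambda U}$.
\end{cor}

\begin{proof}
By \eqref{eq:product}, the ideals $P_{s(\lambda)}D_\Lambda$ and
$P_\lambda D_\Lambda$ are the closed spans of the $P_\mu$ and of the
$P_{\lambda\mu}$ respectively, for $\mu\in s(\lambda)\Lambda$. So
$f\mapsto s_\lambda fs_\lambda^*$ is an isomorphism between them. It therefore
has the form $f\mapsto f\circ g^{-1}$ for a homeomorphism
$g:s(\lambda)\partial\Lambda\to\Zz(\lambda)\cap\partial\Lambda$. Since it takes
$P_\mu$ to $P_{\lambda\mu}$, the path $g(y)$ extends $\lambda\mu$ exactly when
$y$ extends $\mu$. Thus $g(y)=\lambda y$, and both assertions follow.
\end{proof}

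\section{Removing Sources in Coordinates}\label{sec:sources}

Fix a row-finite $k$-graph $\Lambda$. We first recall the construction in
\cite[Section~4]{Webster2011}; that it is well defined will be part of
Theorem~\ref{thm:model}.

\begin{defn}\label{def:desource}
Consider pairs $(x;(m,n))$ with $x\in\partial\Lambda$ and $m\leq n$ in $\NN^k$.
Two pairs are equivalent if they have the same three invariants
\begin{equation}\label{eq:invariants}
x(m\wedge d(x),n\wedge d(x)),\qquad m-m\wedge d(x),\qquad n-m .
\end{equation}
The \emph{desourcification} $\wt\Lambda$ is the set of classes $[x;(m,n)]$. Its
vertices are the classes $[x;m]:=[x;(m,m)]$, and $[x;(m,n)]$ has range $[x;m]$,
source $[x;n]$ and degree $n-m$. When $[x;n]=[x';m']$, the product is
\[
[x;(m,n)]\,[x';(m',n')]=[w;(m,n+n'-m')],
\]
where $w=x(0,n\wedge d(x))\,\sigma^{m'\wedge d(x')}x'$. The map
$\iota:\Lambda\to\wt\Lambda$ is given by
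$\iota(\lambda)=[\lambda y;(0,d(\lambda))]$ for any
$y\in s(\lambda)\partial\Lambda$.
\end{defn}

We will replace the classes by triples. For $\lambda\in\Lambda$ and $b\in\NN^k$,
let
\[
X(\lambda,b)=\{\lambda y: y\in s(\lambda)\partial\Lambda,\ b\perp d(y)\}
=\lambda X(s(\lambda),b).
\]
These are the boundary paths which follow $\lambda$ and then make no further
step in any direction in the support of $b$. Put
\[
\Gamma=\{(\lambda,a,b)\in\Lambda\times\NN^k\times\NN^k:
a\leq b,\ a\perp d(\lambda),\ X(\lambda,b)\neq\emptyset\}.
\]
Abbreviate $(v,a,a)$ to $(v,a)$ for $v\in\Lambda^0$, and define
\begin{gather*}
r(\lambda,a,b)=(r(\lambda),a),\qquad s(\lambda,a,b)=(s(\lambda),b),\\
d(\lambda,a,b)=d(\lambda)+b-a,\qquad
(\lambda,a,b)(\mu,b,c)=(\lambda\mu,a,c).
\end{gather*}

\begin{theorem}\label{thm:model}
With these operations $\Gamma$ is a row-finite $k$-graph with no sources. For
each vertex $(v,a)$ of $\Gamma$ and each $n\in\NN^k$,
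\begin{equation}\label{eq:partition}
X(v,a)=\bigsqcup_{(\lambda,a,b)\in(v,a)\Gamma^n}X(\lambda,b).
\end{equation}
The operations in Definition~\ref{def:desource} are well defined, and there is
an isomorphism $\wt\Lambda\cong\Gamma$ carrying $\iota(\lambda)$ to
$(\lambda,0,0)$. In particular $\iota$ is an injective $k$-graph morphism.
\end{theorem}

The proof rests on the following way of cutting a path at a degree that it need
not reach.

\begin{lemma}\label{lem:cut}
Let $x\in W_\Lambda$ and $a,n\in\NN^k$, with $a\perp d(x)$. There is exactly one
choice of $\lambda\in\Lambda$, $y\in W_\Lambda$ and $b\in\NN^k$ for which
\[
x=\lambda y,\qquad d(\lambda)+b=a+n,\qquad b\perp d(y).
\]
It satisfies $a\perp d(\lambda)$ and $a\leq b$.
\end{lemma}

\begin{proof}
Given the first two conditions, we have
$(a+n)\wedge d(x)=d(\lambda)+b\wedge d(y)$. So the third holds if and only if
$d(\lambda)=(a+n)\wedge d(x)$, which gives existence and uniqueness. Since
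$a\perp d(x)$, this degree is $n\wedge d(x)$. Hence $a\perp d(\lambda)$ and
$b=a+(n-n\wedge d(x))\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
If $(\lambda,a,b)\in\Gamma$ and $b\perp d(y)$, then $a\perp d(\lambda)+d(y)$. So
by Corollary~\ref{cor:shift},
\begin{equation}\label{eq:inclusion}
X(\lambda,b)\subset X(r(\lambda),a)\qquad\text{for }(\lambda,a,b)\in\Gamma .
\end{equation}
Thus ranges lie in $\Gamma$, and clearly so do sources. Products lie in $\Gamma$
because $a\leq b\perp d(\mu)$ implies $a\perp d(\mu)$. So $\Gamma$ is a
countable category and $d$ is a functor.

For the factorisation property, let $(\lambda,a,c)\in\Gamma$ and
$n\leq d(\lambda)+c-a$. A factorisation $(\mu,a,b)(\nu,b,c)$ whose first factor
has degree $n$ must satisfy $\lambda=\mu\nu$, $d(\mu)+b=a+n$ and
$b\perp d(\nu)$. Lemma~\ref{lem:cut} provides exactly one candidate, and for it
$a\leq b$ and $a\perp d(\mu)$. From $d(\mu)+b\leq d(\lambda)+c$ we get
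$b\leq d(\nu)+c$, and so $b\leq c$ because $b\perp d(\nu)$. Hence
$(\nu,b,c)\in\Gamma$. Then $X(s(\mu),b)\neq\emptyset$ by \eqref{eq:inclusion},
so $(\mu,a,b)\in\Gamma$ too.

By Lemma~\ref{lem:cut} and Corollary~\ref{cor:shift}, each $x\in X(v,a)$ lies in
exactly one of the sets on the right of \eqref{eq:partition}. With
\eqref{eq:inclusion}, this proves \eqref{eq:partition}. Since
$X(v,a)\neq\emptyset$, it follows that $\Gamma$ has no sources. A member
$(\lambda,a,b)$ of $(v,a)\Gamma^n$ is determined by $\lambda\in v\Lambda$, and
$d(\lambda)\leq n$, so $\Gamma$ is row-finite.

It remains to identify $\wt\Lambda$ with $\Gamma$. Given $(x;(m,n))$, apply
Lemma~\ref{lem:cut} to $x$, $0$ and $m$, obtaining an initial segment $\alpha$
and a vector $a$. Apply it again to the rest of $x$, $a$ and $n-m$. The result
is
\begin{equation}\label{eq:form}
x=\alpha\lambda y,\qquad m=d(\alpha)+a,\qquad n=d(\alpha\lambda)+b,
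\end{equation}
with $(\lambda,a,b)\in\Gamma$ and $y\in X(s(\lambda),b)$. For any data of this
form, $m\wedge d(x)=d(\alpha)$ and $n\wedge d(x)=d(\alpha\lambda)$, so the
invariants \eqref{eq:invariants} are $\lambda$, $a$ and $d(\lambda)+b-a$. Hence
$[x;(m,n)]\mapsto(\lambda,a,b)$ is well defined and injective. It is surjective,
as we may take $\alpha=r(\lambda)$ and any $y\in X(s(\lambda),b)$. It preserves
degree, and it sends $[x;m]$, $[x;n]$ and $\iota(\lambda)$ to $(r(\lambda),a)$,
$(s(\lambda),b)$ and $(\lambda,0,0)$.

Finally, if $[x';m']=[x;n]$, then $(x';(m',n'))$ has the form \eqref{eq:form}
with some data $\alpha'$, $(\mu,b,c)$, $y'$. In Definition~\ref{def:desource} we
then have $w=\alpha\lambda\mu y'$ and $n+n'-m'=d(\alpha\lambda\mu)+c$. So the
product has the form \eqref{eq:form} with data $\alpha$, $(\lambda\mu,a,c)$,
$y'$, and it corresponds to the product in $\Gamma$.
\end{proof}

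From now on we identify $\wt\Lambda$ with $\Gamma$.

\begin{example}
Let $\Lambda$ be the $2$-graph with three vertices and just two edges
$f\in v\Lambda^{e_1}$ and $g\in v\Lambda^{e_2}$, which have the other two
vertices as their sources. It is not locally convex, and
$v\partial\Lambda=\{f,g\}$. The members of $(v,0)\wt\Lambda^{e_1}$ are the old
edge $(f,0,0)$ and the new edge $(v,0,e_1)$. They correspond in
\eqref{eq:partition} to the pieces $X(f,0)=\{f\}$ and $X(v,e_1)=\{g\}$.
\end{example}

\section{Graph $C^*$-algebras under Desourcification}\label{sec:alg}

Let $\{t_\omega:\omega\in\wt\Lambda\}$ be the generators of $C^*(\wt\Lambda)$.
This section is devoted to the following theorem.

\begin{theorem}\label{thm:corner}
Let $\Lambda$ be a row-finite $k$-graph. Then
$\sum_{v\in\Lambda^0}t_{\iota(v)}$ converges strictly to a full projection
$p\in M(C^*(\wt\Lambda))$. There is an isomorphism
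$\varsigma:C^*(\Lambda)\to pC^*(\wt\Lambda)p$ with
$\varsigma(s_\lambda)=t_{\iota(\lambda)}$, and
$\varsigma(D_\Lambda)=pD_{\wt\Lambda}p$.
\end{theorem}

The set $X(v,a)$ is obtained from $v\partial\Lambda$ by deleting $\Zz(f)$ for
each $f\in v\Lambda^{e_i}$ with $a_i>0$. By row-finiteness there are finitely
many such $f$, so $X(v,a)$ is compact and open. Hence
\[
Q_{v,a}:=1_{X(v,a)}
\]
is a projection in $D_\Lambda$, and $Q_{v,0}=s_v$. Let $\Kk$ be the compact
operators on $\ell^2(\NN^k)$, with matrix units $\theta_{a,b}$.

\begin{lemma}\label{lem:embedding}
There is an injective homomorphism
$\Phi:C^*(\wt\Lambda)\to C^*(\Lambda)\otimes\Kk$ such that
\[
\Phi(t_{(\lambda,a,b)})=s_\lambda Q_{s(\lambda),b}\otimes\theta_{a,b}.
\]
\end{lemma}

\begin{proof}
Write $T_\omega$ for the right-hand side, where $\omega=(\lambda,a,b)$. The
elements $T_{(v,a)}=Q_{v,a}\otimes\theta_{a,a}$ are mutually orthogonal
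projections, and they are nonzero because $X(v,a)\neq\emptyset$. By
Corollary~\ref{cor:shift},
\begin{equation}\label{eq:ranges}
T_\omega^*T_\omega=Q_{s(\lambda),b}\otimes\theta_{b,b}=T_{s(\omega)},\qquad
T_\omega T_\omega^*=1_{X(\lambda,b)}\otimes\theta_{a,a}.
\end{equation}
So the relations \eqref{eq:KP} follow from the partition \eqref{eq:partition}.
For $(\mu,b,c)\in\wt\Lambda$, the range projection $1_{X(\mu,c)}$ of
$s_\mu Q_{s(\mu),c}$ lies under $Q_{r(\mu),b}$ by \eqref{eq:inclusion}. Hence
when $s(\lambda)=r(\mu)$,
\[
T_{(\lambda,a,b)}T_{(\mu,b,c)}
=s_\lambda Q_{r(\mu),b}s_\mu Q_{s(\mu),c}\otimes\theta_{a,c}
=T_{(\lambda\mu,a,c)} .
\]
So $\Phi$ exists by (B).

For $z\in\TT^k$, let $U_z$ be the diagonal unitary on $\ell^2(\NN^k)$ with
entries $z^{-a}$. The action $\gamma_z\otimes\Ad U_z$ multiplies $T_\omega$ by
$z^{d(\lambda)+b-a}=z^{d(\omega)}$. So $\Phi$ is injective by (C).
\end{proof}

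\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The finite partial sums of $\sum_vt_{\iota(v)}$ are projections, and their
products with any fixed $t_\omega t_\tau^*$ are eventually constant. So they
converge strictly to a projection $p$, with $pt_\omega=t_\omega$ if
$r(\omega)\in\iota(\Lambda^0)$ and $pt_\omega=0$ otherwise. Each vertex $(v,a)$
is the source of $\omega=(v,0,a)$, so $t_{(v,a)}=t_\omega^*pt_\omega$. Thus $p$
is full.

The corner $pC^*(\wt\Lambda)p$ is the closed span of the elements
$t_{(\lambda,0,b)}t_{(\mu,0,b)}^*$, and $\Phi$ maps these into
$C^*(\Lambda)\otimes\theta_{0,0}$. The corner also contains $t_{\iota(\lambda)}$,
whose image is $s_\lambda\otimes\theta_{0,0}$. So $\Phi$ maps it isomorphically
onto $C^*(\Lambda)\otimes\theta_{0,0}$, and we define
$\varsigma(f)=\Phi^{-1}(f\otimes\theta_{0,0})$.

Likewise $pD_{\wt\Lambda}p$ is the closed span of the elements
$t_{(\lambda,0,b)}t_{(\lambda,0,b)}^*$. By \eqref{eq:ranges} these are the
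images under $\varsigma$ of the functions $1_{X(\lambda,b)}$, which belong to
$D_\Lambda$ and include every $P_\lambda$. So
$\varsigma(D_\Lambda)=pD_{\wt\Lambda}p$.
\end{proof}

\section{The Diagonal and the Path Space}\label{sec:main}

Extend $\iota$ to $W_\Lambda$ by $\iota(y)=\iota\circ y$. Let
$\iota(\Lambda^0)\wt\Lambda^\infty$ be the set of $x\in\wt\Lambda^\infty$ with
$r(x)\in\iota(\Lambda^0)$. For such $x$, Webster sets
\[
p_x=\bigvee\{n\in\NN^k:x(0,n)\in\iota(\Lambda)\}
\]
and defines $\pi(x)$ to be the restriction of $x$ to $\Omega_{k,p_x}$. For an
isomorphism $\rho$ of commutative $C^*$-algebras, we write $\rho^*$ for the
homeomorphism $\phi\mapsto\phi\circ\rho$ of their spectra. Here is the main
theorem, which is \cite[Theorems~5.1 and~7.1]{Webster2011}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a row-finite $k$-graph, and let $p$ and $\varsigma$ be as in
Theorem~\ref{thm:corner}. Then $\varsigma$ restricts to an isomorphism
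$\rho:D_\Lambda\to pD_{\wt\Lambda}p$, and $\pi$ is a homeomorphism of
$\iota(\Lambda^0)\wt\Lambda^\infty$ onto $\iota(\partial\Lambda)$. Moreover,
there are homeomorphisms $h_\Lambda:\partial\Lambda\to\Delta(D_\Lambda)$ and
$\eta:\iota(\Lambda^0)\wt\Lambda^\infty\to\Delta(pD_{\wt\Lambda}p)$ for which
the square
\[
\begin{CD}
\iota(\Lambda^0)\wt\Lambda^\infty @>{\pi}>> \iota(\partial\Lambda)\\
@V{\eta}VV @VV{h_\Lambda\circ\iota^{-1}}V\\
\Delta(pD_{\wt\Lambda}p) @>{\rho^*}>> \Delta(D_\Lambda)
\end{CD}
\]
commutes.
\end{theorem}

We need one standard observation.

\begin{lemma}\label{lem:infinite}
If $\Gamma$ is row-finite with no sources, then $\partial\Gamma=\Gamma^\infty$.
\end{lemma}

\begin{proof}
Let $\alpha y\in\Gamma^\infty$ and let $E\subset s(\alpha)\Gamma$ be finite and
exhaustive. If $n$ dominates the degrees of all members of $E$, then $y(0,n)$
extends any member with which it has a common extension. So
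$\alpha y\in\partial\Gamma$. Conversely, each set $u\Gamma^{e_i}$ is finite, and
it is exhaustive because every finite path can be prolonged by an edge of degree
$e_i$. So no boundary path $x$ has $d(x)_i<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:corner} gives $\rho$, and Theorem~\ref{thm:spectrum} gives
$h_\Lambda$. By Lemma~\ref{lem:infinite}, Theorem~\ref{thm:spectrum} also
identifies $D_{\wt\Lambda}$ with $C_0(\wt\Lambda^\infty)$. On this algebra $p$
acts as the indicator function of the clopen set
$Y=\iota(\Lambda^0)\wt\Lambda^\infty$. So $pD_{\wt\Lambda}p=C_0(Y)$, and
evaluation at points is a homeomorphism $\eta:Y\to\Delta(pD_{\wt\Lambda}p)$.

Now $\psi:=h_\Lambda^{-1}\circ\rho^*\circ\eta$ is a homeomorphism of $Y$ onto
$\partial\Lambda$. Since
$\rho(P_\lambda)=t_{\iota(\lambda)}t_{\iota(\lambda)}^*$, for $x\in Y$ and
$\lambda\in\Lambda$ we have
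\[
\psi(x)\text{ extends }\lambda\iff x\text{ extends }\iota(\lambda).
\]
So $x(0,n)\in\iota(\Lambda)$ exactly when $n\leq d(\psi(x))$, and in that case
$x(0,n)=\iota(\psi(x)(0,n))$. This says that $p_x=d(\psi(x))$ and
$\pi(x)=\iota(\psi(x))$.

The injection $\iota:W_\Lambda\to W_{\wt\Lambda}$ is a homeomorphism onto its
image, because the preimage of $\Zz(\iota(\lambda))$ is $\Zz(\lambda)$ and the
preimage of $\Zz(\omega)$ is empty for $\omega\notin\iota(\Lambda)$. Hence
$\pi=\iota\circ\psi$ is a homeomorphism of $Y$ onto $\iota(\partial\Lambda)$,
and
\[
h_\Lambda\circ\iota^{-1}\circ\pi=h_\Lambda\circ\psi=\rho^*\circ\eta .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPRS2000} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski,
\emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6}
(2000), 307--324.

\bibitem{BSW2026} A. Brothier, A. Sims and D. Wijesena,
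\emph{Classification of representations of higher-rank graph $C^*$-algebras},
arXiv:2604.15883 (2026).

\bibitem{CFH2014} L.O. Clark, C. Flynn and A. an Huef,
\emph{Kumjian-Pask algebras of locally convex higher-rank graphs}, J. Algebra
\textbf{399} (2014), 445--474.

\bibitem{CK1980} J. Cuntz and W. Krieger,
\emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math.
\textbf{56} (1980), 251--268.

\bibitem{DFK2017} K.R. Davidson, A.H. Fuller and E.T.A. Kakariadis,
\emph{Semicrossed products of operator algebras by semigroups}, Mem. Amer. Math.
Soc. \textbf{247} (2017); arXiv:1404.1906.

\bibitem{DT2005} D. Drinen and M. Tomforde,
\emph{The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math.
\textbf{35} (2005), 105--135.

\bibitem{EW1980} M. Enomoto and Y. Watatani,
\emph{A graph theory for $C^*$-algebras}, Math. Japon. \textbf{25} (1980),
435--442.

\bibitem{Exel2008} R. Exel,
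\emph{Inverse semigroups and combinatorial $C^*$-algebras}, Bull. Braz. Math.
Soc. (N.S.) \textbf{39} (2008), 191--313.

\bibitem{Farthing2008} C. Farthing,
\emph{Removing sources from higher-rank graphs}, J. Operator Theory \textbf{60}
(2008), 165--198.

\bibitem{FMY2005} C. Farthing, P.S. Muhly and T. Yeend,
\emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid
approach}, Semigroup Forum \textbf{71} (2005), 159--187.

\bibitem{KP2000} A. Kumjian and D. Pask,
\emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000),
1--20.

\bibitem{MT2004} P.S. Muhly and M. Tomforde,
\emph{Adding tails to $C^*$-correspondences}, Doc. Math. \textbf{9} (2004),
79--106.

\bibitem{RS2005} I. Raeburn and A. Sims,
\emph{Product systems of graphs and the Toeplitz algebras of higher-rank
graphs}, J. Operator Theory \textbf{53} (2005), 399--429.

\bibitem{RSY2003} I. Raeburn, A. Sims and T. Yeend,
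\emph{Higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc.
\textbf{46} (2003), 99--115.

\bibitem{RSY2004} I. Raeburn, A. Sims and T. Yeend,
\emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct.
Anal. \textbf{213} (2004), 206--240.

\bibitem{RS2009} D.I. Robertson and A. Sims,
\emph{Simplicity of $C^*$-algebras associated to row-finite locally convex
higher-rank graphs}, Israel J. Math. \textbf{172} (2009), 171--192.

\bibitem{Webster2011} S.B.G. Webster,
\emph{The path space of a higher-rank graph}, Studia Math. \textbf{204} (2011),
155--185; arXiv:1102.1229.

\end{thebibliography}

\end{document}
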